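# Free symmetric and unitary pairs for arbitrary involutions of division rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find free symmetric and free unitary pairs, for arbitrary involutions and inside subnormal subgroups, in the division rings of residually torsion-free nilpotent groups, torsion-free polycyclic-by-finite groups, Weyl algebras and enveloping algebras. We also prove the Gonçalves–Shirvani conjecture for every division ring of characteristic not 2 with uncountable center.

## 1. Introduction

An *involution* of a ring is an anti-automorphism $*$ whose square is the identity. An element $x$ is *symmetric* if $x^*=x$, *skew* if $x^*=-x$, and *unitary* if $x^*=x^{-1}$. We write $U(D)$ for the group of unitary elements of $D$. A *free pair* is a pair of units that freely generates a free group. *Noncentral* always refers to the center of the ring.

For an orderable group $G$, let $k(G)$ be the division ring generated by $kG$ in the Malcev–Neumann series ring $k((G))$. When $kG$ is an Ore domain, $k(G)$ also denotes its ring of fractions.

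### Previous results

Gonçalves and Shirvani conjectured that a noncommutative division ring with involution, of characteristic not 2, contains free symmetric pairs and free unitary pairs, apart from quaternion exceptions. They proved this in finite dimension over the center [GS]. In infinite dimension, the following results are known, all in characteristic not 2.

* Ferreira and Gonçalves [FG, Theorem 1.1] treated $k(\Gamma)$, for $\Gamma$ the Heisenberg group, and most involutions induced from $\Gamma$. Gonçalves [G2] settled the remaining induced involutions. The paper [FG] also treats particular involutions of the first Weyl division ring, and poses the others as a problem.
* Ferreira, Gonçalves and Sánchez [FGS] treated $k(G)$ with an involution induced from a nonabelian group $G$. They obtained both kinds of pairs for $G$ torsion-free nilpotent, and symmetric pairs for $G$ residually torsion-free nilpotent.
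* Free symmetric pairs in normal subgroups are known under additional hypotheses [FGS, GP, O]. For example, [FGS] requires the normal subgroup to contain a $*$-invariant torsion-free nilpotent-by-finite group that is not abelian-by-finite.
* For uncountable center, Ferreira, Gonçalves and Mandel [FGM] obtained symmetric pairs when the center is not algebraically closed in $D$.

Without involutions, Chiba [Ch] proved that $D^\times$ contains a free pair when $D$ is noncommutative with uncountable center. The corresponding problem of Gonçalves and Mandel [GM] concerns noncentral subnormal subgroups. It is solved in finite dimension [G1], for uncountable center when the subgroup contains a noncentral algebraic element [HKB], and when the subgroup contains a nonabelian locally generalized radical group [CH].

### New results

**Theorem A.** *Let $k$ be a field and let $D$ be one of the following:*

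* *(a) $k(G)$, with $G$ nonabelian and residually torsion-free nilpotent;*
* *(b) $k(G)$, with $G$ torsion-free, polycyclic-by-finite and not abelian-by-finite;*
* *(c) the division ring of fractions of a Weyl algebra $A_n(k)$, or of the enveloping algebra of a nonabelian finite-dimensional Lie algebra, where $\operatorname{char}k=0$.*

*Then the following hold for every involution of the ring $D$.*

* **(S)** *Every noncentral subnormal subgroup of $D^\times$ contains a free symmetric pair.*
* **(U)** *If $\operatorname{char}D\ne2$, then $U(D)$, and every noncentral subnormal subgroup of $U(D)$, contains a free pair.*
* **(U2)** *If $\operatorname{char}D=2$, then $U(D)$ is trivial or contains a free pair. It is nontrivial exactly when $1=b+b^*$ for some $b\in D$.*

The involution need not preserve $G$, the given algebra, or $k$. Thus Theorem A extends [FG, Theorem 1.1] and its successors to arbitrary involutions, to characteristic 2, to subnormal subgroups and to more groups. It supplies the unitary pairs missing from the residually nilpotent case of [FGS], and it settles existence in the problem of [FG].

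**Corollary.** *If $G$ is a nonabelian torsion-free nilpotent group with an involution and $k$ is any field, then $k(G)$ contains free symmetric pairs and free unitary pairs for the induced involution.*

**Theorem B.** *Let $D$ be a division ring that is infinite-dimensional over an uncountable center.*

1. *If $\operatorname{char}D\neq2$, then $D$ contains free symmetric pairs and free unitary pairs for every involution.*
2. *If $\operatorname{char}D=0$, then (S) and (U) hold for every involution. Moreover, whether or not $D$ has an involution, every noncentral subnormal subgroup of $D^\times$ contains a free pair.*

Together with [GS], part 1 proves the Gonçalves–Shirvani conjecture for uncountable centers. Together with [G1], part 2 solves the Gonçalves–Mandel problem for uncountable centers of characteristic zero. We do not settle either problem for general countable centers.

### Quoted results

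A unital ring homomorphism is *local* if every element with invertible image is invertible. A field is *absolute* if it is algebraic over a finite field. Besides standard facts on polynomial identities, group rings [P] and algebras with involution [KMRT], we use the following.

**(Q1)** (Herstein, Baxter; [He, Chapters 1–2], [Ba].) Let $\Delta$ be a simple unital ring of dimension greater than 16 over its center. Let $\mathfrak g$ be $\Delta$ or, in characteristic not 2, the Lie ring of skew elements for an involution. Then $[\mathfrak g,\mathfrak g]$ generates the ring $\Delta$, and every proper Lie ideal of $[\mathfrak g,\mathfrak g]$ is central in $\Delta$.

**(Q2)** (Camps–Dicks [CD].) If a ring $S$ has a local homomorphism to a semisimple Artinian ring, then $S/J(S)$ is semisimple Artinian, where $J(S)$ is the Jacobson radical.

**(Q3)** The ring $F(Q)$ does not depend on the order chosen on $Q$ [Hu]. If $Q$ is poly-$\mathbb Z$ or residually torsion-free nilpotent, then $F(Q)$ is the universal division ring of fractions of $FQ$ [J]. In particular, there is a local ring $\mathcal O$ with $FQ\subseteq\mathcal O\subseteq F(Q)$ whose residue map $\mathcal O\to F$ extends the augmentation.

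## 2. Ping-pong in subnormal subgroups

This section adapts the proximality argument of Tits [T].

Let $C$ be a division ring with a nonarchimedean absolute value. Let $V$ be a right $C$-space with an ultrametric norm satisfying $\|vc\|=\|v\||c|$. An *operator* is a bounded $C$-linear map $V\to V$. Operators converge in the operator norm.

Let $G$ be a group with representations $\varrho_1,\varrho_2,\dots$ by invertible operators. A sequence $x=(x_m)$ in $G$ *contracts to* $R$ if $R$ has rank one and $\epsilon_m\varrho_m(x_m)\to R$ for some central $\epsilon_m\in C$ tending to zero. It is *biproximal* if $x$ and $x^{-1}$ contract to operators $R_+$ and $R_-$ with $R_\pm^2\ne0$. Sequences are multiplied termwise.

**Lemma 1.** *Suppose that each $\ell\in\{x^{\pm1},y^{\pm1}\}$ contracts to $R_\ell$, and that $R_\ell R_{\ell'}\ne0$ whenever $\ell'\ne\ell^{-1}$. Then $x_m,y_m$ is a free pair for large $m$.*

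*Proof.* The images of the $R_\ell$ are lines. So there is $c>0$ with $\|R_\ell v\|\ge c\|v\|$ whenever $v\in R_{\ell'}V$ and $\ell'\ne\ell^{-1}$. Choose $0<\eta<1$ with $\eta\|R_\ell\|<c$ for all $\ell$, and put
$$\Omega_\ell=\{v+w:\ 0\ne v\in R_\ell V,\ \|w\|\le\eta\|v\|\}.$$
If $u\in\Omega_{\ell'}$ and $\ell'\neq\ell^{-1}$, then $\|R_\ell u\|\ge c\|u\|$. Hence every operator $T$ with $\|T-R_\ell\|\le\eta c$ satisfies $Tu\in\Omega_\ell$ and $\|Tu\|\ge c\|u\|$.

For large $m$, therefore, $\varrho_m(\ell_m)$ maps $\Omega_{\ell'}$ into $\Omega_\ell$ and strictly increases norms there. A nonempty reduced word ending in $\ell$ strictly increases norms on $\Omega_\ell$, so it is nontrivial. ∎

Let $H\le G$ be a topological group on which the $\varrho_m$ agree and are continuous. We omit $\varrho_m$ when applying elements of $H$. Call $H$ *generic* if, for all nonzero operators $A,B$, the open set $\{h\in H:AhB\ne0\}$ is dense in $H$.

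**Proposition 2.** *Suppose that $G$ contains a biproximal sequence $x$, and that a subnormal subgroup $N$ of $G$ contains a generic subgroup $H$. Then $N$ contains a free pair.*

*If an involution of $G$ fixes each $x_m$ and restricts to a homeomorphism of $H$, then $N$ contains a free symmetric pair.*

*Proof.* Put $h'=h$ for the first assertion and $h'=h^*$ for the second. For $h\in H$ near 1,
$$R_+h'hR_+\ne0,\qquad R_-(h'h)^{-1}R_-\ne0.$$
By genericity, we may choose such an $h$ so that also
$$RgR'\ne0\quad\text{for all }R,R'\in\{R_+,R_-\},\ g\in\{h^{\pm1},h'^{\pm1}\}.$$
These conditions depend only on the images and kernels of $R_\pm$.

Let $G=N_0\trianglerighteq\dots\trianglerighteq N_r=N$. If $x$ lies in $N_i$, then
$$z=(xhx^{-1})(x^{-1}h'x)$$
lies in $N_{i+1}$. The sequences $z$ and $z^{-1}$ contract to
$$R_+hR_-^2h'R_+\quad\text{and}\quad R_-h'^{-1}R_+^2h^{-1}R_-.$$
These are nonzero, because a product of rank-one operators is nonzero when all consecutive products are. They have the same images and kernels as $R_+$ and $R_-$.

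Repeating this step, we may assume that $x$ lies in $N$. Lemma 1 now applies to $x$ and $y=hxh'$. When $h'=h^*$, every step preserves symmetry. ∎

## 3. Tangent Lie rings

In this section $\Delta$ is a normed ring of one of two kinds. It may carry an involution.

* $\Delta$ is a simple finite-dimensional algebra over a field $F_0$ with a nontrivial nonarchimedean absolute value. We use the operator norm associated with the maximum norm in a basis, and fix $\tau\in F_0$ with $0<|\tau|<1$. An involution is required to fix $F_0$ pointwise.
* $\Delta=E(t)\subseteq E((t))$, where $E$ is a division ring and $t$ is a central indeterminate. We use the $t$-adic norm and put $\tau=t$. An involution is required to preserve $E$ and fix $t$.

For $H\le\Delta^\times$, define the additive group
$$L(H)=\{X\in\Delta:\ \tau^{-m}(h_m-1)\to X\text{ for some sequence }h_m\in H\}.$$
For subgroups $H,H'$ and $g\in\Delta^\times$,
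$$[L(H),L(H')]\subseteq L([H,H']),\qquad gXg^{-1}-X\in L([g,H])\quad(X\in L(H)).\tag{1}$$
The first inclusion follows by taking the commutator of $h_{\lfloor m/2\rfloor}$ and $h'_{\lceil m/2\rceil}$. For the second, use $gh_mg^{-1}h_m^{-1}$. Clearly $L(\Delta^\times)=\Delta$.

In a ring with involution, put $\mathcal K=\{x-x^*\}$. If $b$ is invertible and $b+b^*=1$, then
$$u(b)=b^{-1}b^*=b^{-1}-1$$
is unitary. Given one such element $b_0$, call a subgroup $G\le U(\Delta)$ *full* if it contains $u(b)$ for every invertible $b\in b_0+\mathcal K$. For $y\in\mathcal K$,
$$u(b_0)^{-1}u(b_0+\tau^my)=1-\tau^m(b_0^*)^{-1}yb_0^{-1}+O(\tau^{2m}).$$
Thus $L(G)\supseteq\mathcal K$ when $G$ is full.

**Lemma 3.** *Let $\Delta$ have dimension greater than 16 over its center, and let $\pi:G\to\Delta^\times$ be a homomorphism. Assume one of the following:*

* *$\pi$ is onto, and $\mathfrak l=[\Delta,\Delta]$;*
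* *$\operatorname{char}\Delta\ne2$, the group $\pi(G)\le U(\Delta)$ is full, and $\mathfrak l=[\mathcal K,\mathcal K]$.*

*If $M$ is a finite intersection of subnormal subgroups of $G$, each with noncentral image, then $L(\pi M)\supseteq\mathfrak l$.*

*Proof.* First, $[\mathfrak l,\mathfrak l]=\mathfrak l$. Otherwise $[\mathfrak l,\mathfrak l]$ is central by (Q1). For noncentral $X\in\mathfrak l$, the set $\mathbb ZX+[\mathfrak l,\mathfrak l]$ is then a commutative noncentral Lie ideal, contrary to (Q1).

Call $M\le G$ *large* if $L(\pi M)\supseteq\mathfrak l$. The group $G$ is large, and large subgroups have noncentral image.

Suppose that $M$ is normal in a large subgroup and that $g\in\pi M$ is noncentral. By (1), $L(\pi M)\cap\mathfrak l$ is a Lie ideal of $\mathfrak l$ containing $gXg^{-1}-X$ for all $X\in\mathfrak l$. If this ideal were central, $g$ would centralize $[\mathfrak l,\mathfrak l]=\mathfrak l$, which generates $\Delta$. Hence $M$ is large. By induction, every subnormal subgroup with noncentral image is large.

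Let $(M_i)$ and $(M'_j)$ be subnormal chains descending from $G$ to two such subgroups. We have
$$[M_i\cap M'_{j-1},\,M_{i-1}\cap M'_j]\subseteq M_i\cap M'_j.$$
By (1) and induction on $i+j$, every $M_i\cap M'_j$ is large. The case of several subgroups follows. ∎

Now let $V$ be a normed $\Delta$-module on which $\Delta$ acts continuously by operators, with $\tau$ acting as a central scalar. In finite dimension we also allow the exterior square of such a module. In either case $\Delta^\times$ has a representation $\varrho$ on $V$, and the Lie action of $X\in L(H)$ is the limit of $\tau^{-m}(\varrho(h_m)-1)$.

**Lemma 4.** *If $0$ and $V$ are the only closed subspaces invariant under $L(H)$, then $H$ is generic.*

*Proof.* Otherwise there are nonzero operators $A,B$ with $Ah_0H_1B=0$, where $h_0\in H$ and $H_1=\{h\in H:\|h-1\|<\eta\}$ for some $0<\eta<1$. Here $H_1$ is a subgroup and $L(H_1)=L(H)$. The closed span of $H_1BV$ is nonzero and lies in $\ker(Ah_0)$. It is invariant under $H_1$, hence under $L(H)$, a contradiction. ∎

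## 4. Central simple algebras

**Lemma 5.** *Let $\Lambda$ be a finite separable extension of a nonabsolute field $F_0$. Then $\Lambda$ has a nontrivial nonarchimedean absolute value in which $F_0$ is dense.*

*Proof.* Write $\Lambda=F_0(\alpha)$ with $\alpha\ne0$. The minimal polynomial of $\alpha$ is defined over a finitely generated nonabsolute subfield of $F_0$. A separating transcendence basis of that subfield gives a polynomial ring $A$ over $\mathbb Z$ or $\mathbb F_p$ such that $\alpha$ is separable algebraic over $F_1=\operatorname{Frac}A$. The ring $A$ is infinite and factorial, and has finitely many units.

Let $f\in A[T]$ be irreducible over $F_1$ with $f(\alpha)=0$. Choose $0\ne r\in A\cap(f,f')$. Then
$$f(f(0)rT)=f(0)(1+rTg(T)),\qquad 0\ne g\in A[T].$$
Choose $z\in A$ such that $1+rzg(z)$ is neither zero nor a unit, and let $q$ be a prime divisor of it. Since $q\nmid r$, the element $f(0)rz$ is a simple root of $f$ modulo $q$.

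Hensel's lemma embeds $F_1(\alpha)$ in the $q$-adic completion of $F_1$. Extend the resulting absolute value to $\Lambda$. The closure of $F_0$ contains $\alpha$, so it is $\Lambda$. ∎

**Proposition 6.** *Let $\Delta$ be a central simple algebra of degree $n\ge3$ over a nonabsolute field, possibly equipped with an involution and an element $b_0$ as in Section 3. Let $F_0$ be the fixed field of the center, or the whole center if there is no involution. For a suitable absolute value on $F_0$, the following hold.*

1. *A subnormal subgroup $N$ of $\Delta^\times$ with $L(N)\supseteq[\Delta,\Delta]$ contains a free pair. If $N=N^*$, it contains a free symmetric pair.*
2. *A full subgroup $G\le U(\Delta)$ contains a free pair. In characteristic not 2, so does each subnormal subgroup $N$ of $G$ with $L(N)\supseteq[\mathcal K,\mathcal K]$.*

*Proof.* Choose a finite separable extension $\Lambda/F_0$ such that $\Delta_\Lambda=\Delta\otimes_{F_0}\Lambda$ is one of the following:

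* $M_n(\Lambda)$, with the involution, if any, adjoint to a nondegenerate symmetric or alternating form $\langle\,,\rangle$;
* $M_n(\Lambda)\times M_n(\Lambda)^{\rm op}$, with the exchange involution.

We take $\Lambda$ large enough for the hyperbolic bases used below to exist. Apply Lemma 5. Then every $F_0$-subspace of $\Delta$ is dense in its $\Lambda$-span. Let $\Delta_\Lambda$ act on $\Lambda^n$, through the first factor in the exchange case.

*Biproximal sequences for part 1.* If there is no involution, or the form is not alternating, take
$$x_m=\operatorname{diag}(\tau^{-m},\tau^m,1,\dots,1),\qquad V=\Lambda^n.$$
In the latter case use an orthogonal basis, so that $x_m$ is symmetric. In the exchange case, take the symmetric element with this first component. If the form is alternating, decompose the space into orthogonal hyperbolic planes and take the symmetric elements
$$x_m=\operatorname{diag}(\tau^{-m}I_2,\tau^mI_2,I_{n-4}),\qquad V=\textstyle\bigwedge^2\Lambda^n.$$
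Each of these sequences is biproximal on $V$.

*Biproximal sequences for part 2.* Take $V=\Lambda^n$. We find invertible $b_m\in b_0+\mathcal K_\Lambda$ such that $x_m=u(b_m)$ acts as $\operatorname{diag}(\tau^{-m},\tau^m)\oplus u'$, with $u'$ invertible and independent of $m$.

In the exchange case, the first component of $b_m$ can be prescribed freely, so this is possible. In the other case, if the characteristic is not 2, split off a hyperbolic plane and take $u'=1$ and $b_m=(1+x_m)^{-1}$.

In characteristic 2, the equation $b_0+b_0^*=1$ makes the form alternating. It is the polar form of $q(v)=\langle v,b_0v\rangle$, and
$$b_0+\mathcal K_\Lambda=\{b:\langle v,bv\rangle=q(v)\text{ for all }v\}.$$
The form $q$ becomes hyperbolic over a finite separable extension. In a hyperbolic basis, the displayed set contains all matrices $\operatorname{diag}(\beta_1,1-\beta_1,\beta_2,1-\beta_2,\dots)$. Take $\beta_1=(1+\tau^{-m})^{-1}$, and keep the other $\beta_i\ne0,1$ fixed.

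*Descent to $\Delta$.* In part 1, approximate $x_m$ by an element $x'_m$ of $\Delta$, symmetric if there is an involution. In part 2, approximate $b_m$ by $b'_m\in b_0+\mathcal K$ and put $x'_m=u(b'_m)$. For close enough approximations,
$$\|\varrho(x'_m)^{\pm1}-\varrho(x_m)^{\pm1}\|\le1.$$
Thus $(x'_m)$ is a biproximal sequence in $\Delta^\times$, respectively in $G$.

*Genericity.* The image of $[\Delta,\Delta]$ spans $\mathfrak{sl}_n$, which is irreducible on $\Lambda^n$ and on $\bigwedge^2\Lambda^n$ in every characteristic. In characteristic not 2, the image of $[\mathcal K,\mathcal K]$ spans $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. Each is irreducible on $\Lambda^n$.

In characteristic 2, either the image of $\mathcal K$ spans $M_n(\Lambda)$, or the form is alternating and $\mathcal K_\Lambda v=v^\perp$ for all $v\ne0$. In the latter case $n\ge4$, so a nonzero invariant subspace contains two distinct hyperplanes. Hence $\mathcal K$ acts irreducibly.

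Now apply Lemma 4 and Proposition 2, with $H=N$ or $H=N=G$. ∎

## 5. Specializing an arbitrary involution

Call a division ring $D$ *approximable* if it has an element $\theta$ with the following property. Every finite subset of $D$ lies in a subring $R\ni\theta$ that admits a local homomorphism $\phi:R\to M_n(F)$, for some field $F$ and $n\geq1$, such that no eigenvalue of $\phi(\theta)$ is algebraic over a finite field.

As in [FG], we shall lift free pairs from a finite-dimensional algebra. Here, however, no compatibility between $\phi$ and the involution is assumed.

**Theorem 7.** *If $D$ is approximable and infinite-dimensional over its center, then (S), (U) and (U2) hold for every involution of $D$.*

*Proof.* In characteristic not 2, put $b_0=1/2$. By (Q1) there is a noncentral skew element $e$. Then $u(b_0+e)$ is noncentral, so $U(D)$ is noncentral.

In characteristic 2, if $1\ne u\in U(D)$, then $b_0=(1+u)^{-1}$ satisfies $b_0+b_0^*=1$. Conversely, such a $b_0$ gives $u(b_0)\ne1$. For (U2), we may therefore assume that $b_0$ exists.

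**Step 1: a semilocal invariant subring.** In (S) and (U), let $N$ be the given subgroup, and choose $h\in N$ and $y\in D$ with $hy\ne yh$. By Kaplansky's theorem, the standard polynomial of degree 8 has a nonzero value on $D$. Choose a finite $*$-invariant set containing:

* $\theta$, the eight arguments of this value, and the inverse of the value;
* $h^{\pm1}$, $y$ and $(hy-yh)^{-1}$, for (S) and (U);
* $b_0^{\pm1}$, for (U) and (U2).

Take $R$ and $\phi$ for this set. The set lies in $S=R\cap R^*$. The homomorphism
$$\Phi:S\to M_n(F)\times M_n(F),\qquad \Phi(r)=(\phi(r),\phi(r^*)^{\mathsf T})$$
is local. Thus $\ker\Phi\subseteq J(S)$, and $S/J(S)$ satisfies a polynomial identity. By (Q2) and Kaplansky's theorem, $S/J(S)$ is a finite product of central simple algebras. The involution permutes the factors.

Let $\pi:S\to\Delta$ be the projection onto one factor, and let $\mathfrak M$ be its kernel. Then $\pi(S^\times)=\Delta^\times$. By the Amitsur–Levitzki theorem, $\Delta$ has degree greater than 4. In (S) and (U), the elements $\pi(h)$ and $\pi(h^*)$ are noncentral. In (U), $\operatorname{char}\Delta\ne2$.

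**Step 2: the center of $\Delta$ is not absolute.** If $\operatorname{char}F=0$, locality gives $\mathbb Q\subseteq S$, and the claim follows.

Suppose that $\operatorname{char}F=p$ and that the center of $\Delta$ is absolute. Then $Y=\mathbb Z[\theta]\cap\mathfrak M\cap\mathfrak M^*$ has finite index in $\mathbb Z[\theta]$. Let $Y_0\le Y$ be the inverse image of the identity component of the Zariski closure of the additive group $\Phi(Y)$. Then $Y_0$ has finite index, and $\Phi(Y_0)\times\Phi(Y_0)$ is irreducible.

By the condition on $\theta$, the ring $\phi(\mathbb Z[\theta])$ is infinite and its nonzero elements are invertible matrices. So $\phi(Y_0)$ contains an invertible matrix. Consequently the conditions
$$\det\phi(y_1+y_2^*)\ne0,\qquad \det\phi(y_1^*+y_2)\ne0$$
each define a nonempty open subset of $\Phi(Y_0)\times\Phi(Y_0)$. They therefore hold simultaneously for some $y_1,y_2\in Y_0$. Then $y_1+y_2^*\in\mathfrak M$ is a unit of $S$, a contradiction.

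**Step 3: the case $\mathfrak M=\mathfrak M^*$.** The involution descends to $\Delta$. Fix the absolute value of Proposition 6.

For (S), put $M=N\cap N^*\cap S^\times$. By Lemma 3 and Proposition 6, there are $v,w\in M$ such that $\pi(v),\pi(w)$ is a free symmetric pair. The symmetric elements $vv^*,ww^*\in N$ map to $\pi(v)^2,\pi(w)^2$. Hence they form a free pair.

For (U) and (U2), consider an invertible element $\pi(b_0)+\bar r-\bar r^*$ of $\Delta$. Lift $\bar r$ to an element $r\in S$ that vanishes in the other simple factors. Then $b=b_0+r-r^*$ is a unit of $S$, and $u(b)\in U(S)$. Thus $\pi(U(S))$ is full. Proposition 6(2), together with Lemma 3 in case (U), gives a free pair in $\pi(N\cap S^\times)$, respectively in $\pi(U(S))$. Any lift of a free pair is free.

**Step 4: the case $\mathfrak M\ne\mathfrak M^*$.** Now use Proposition 6 without an involution.

For (S), the normal subgroup $K=\{g\in S^\times:\pi(g^*)=1\}$ maps onto $\Delta^\times$. Lemma 3 and Proposition 6 give $v,w\in N\cap N^*\cap K$ whose images form a free pair. The symmetric elements $vv^*,ww^*\in N$ have the same images.

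For (U) and (U2), let $\beta$ and $1-\beta$ be invertible in $\Delta$. Choose $r\in S$ with $\pi(r)=\beta-\pi(b_0)$ that vanishes in the other simple factors. Then $b=b_0+r-r^*$ satisfies $\pi(b)=\beta$ and $\pi(b^*)=1-\beta$. It agrees with $b_0$ in all factors other than $S/\mathfrak M$ and $S/\mathfrak M^*$. So $b$ is a unit, and $\pi(u(b))=\beta^{-1}-1$.

Hence $\pi(U(S))$ contains every $v\in\Delta^\times$ with $1+v$ invertible. These elements generate $\Delta^\times$: write any unit as $\lambda(\lambda^{-1}v)$, with $\lambda$ central and outside a finite set. Thus $\pi(U(S))=\Delta^\times$. Lemma 3 and Proposition 6(1) finish the proof. ∎

## 6. Proof of Theorem A

The algebras in Theorem A satisfy no polynomial identity; for group algebras, see [P, Chapter 5]. Their division rings are therefore infinite-dimensional over their centers. It remains to prove approximability.

Call a group $Q$ *admissible* if it has a series $1=Q_0<\dots<Q_r=Q$ of normal subgroups whose factors are free abelian of finite rank, rationally irreducible under $Q$, and centralized by $[Q,Q]$.

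A polycyclic group with a torsion-free nilpotent normal subgroup and free abelian quotient is admissible: refine the upper central series of that subgroup. In particular, finitely generated torsion-free nilpotent groups are admissible. By Malcev's theorem that polycyclic groups are virtually nilpotent-by-abelian, each group in (b) has an admissible normal subgroup of finite index.

**Lemma 8.** *Let $Q$ be admissible, or finitely generated and residually torsion-free nilpotent. If a matrix $M$ over $kQ$ is invertible over $k(Q)$, then $\sigma(M)$ is invertible for some representation $\sigma:Q\to GL_n(\bar k)$.*

*Proof.* Let $Q$ first be admissible. By the Ore condition, $M'M=fI$ for some matrix $M'$ over $kQ$ and some $0\ne f\in kQ$. So it suffices to prove the following claim, where $\sigma^g(y)=\sigma(gyg^{-1})$.

> For $0\ne f\in kQ_i$, there is a representation $\sigma$ of $Q_i$ over $\bar k$, of positive finite degree and with finite image, such that $\sigma^g(f)$ is invertible for all $g\in Q$.

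The case $i=0$ is clear. For $i>0$, order the abelian group $A=Q_i/Q_{i-1}$. Write the part of $f$ supported in the least coset as $f_0y_0$, with $f_0\in kQ_{i-1}$. Take a representation $\sigma_0$ for $f_0$ by induction.

The kernel of $\sigma_0$ contains a characteristic subgroup $K$ of finite index in $Q_{i-1}$. The polycyclic group $Q_i/K$ is residually finite, so it has a finite quotient in which $Q_{i-1}/K$ embeds. Induce $\sigma_0$ to that quotient, obtaining a representation $\sigma_1$ of $Q_i$. Its restriction to $Q_{i-1}$ is a sum of conjugates of $\sigma_0$. Hence every $\sigma_1^g(f_0)$ is invertible.

Write $f=\sum c_yy$, and let $\bar y$ be the image of $y$ in $A$. Put
$$p_g=\det\Bigl(\sum_y c_y\,\sigma_1^g(y)\,\bar y\Bigr)\in\bar k[A].$$
Each $p_g$ is nonzero, because the lowest coefficient of the matrix is invertible. Only finitely many $p_g$ occur, because the finitely generated group $Q_i$ has only finitely many homomorphisms to a given finite group. It suffices to find a finite-order character $\chi$ of $A$ such that no $Q$-conjugate of $\chi$ annihilates any $p_g$. Then $\sigma_1\otimes\chi$ proves the claim.

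The space $A\otimes\mathbb Q$ is one-dimensional over a number field, and $Q$ acts by algebraic units. Choose an odd prime $\ell\ne\operatorname{char}k$ that splits in this field. We obtain an embedding $A\subseteq\mathbb Z_\ell$ under which $Q$ acts by elements of $\mathbb Z_\ell^\times$. Thus, for each $j$, the group $Q$ permutes the characters $a\mapsto\zeta^a$, where $\zeta$ runs over the roots of unity of order $\ell^j$.

Let $k_1$ be the field generated over the prime field by the coefficients of the $p_g$ and the $\ell$-th roots of unity. It is finitely generated, so its $\ell$-power roots of unity form a finite group, say of order $\ell^{j_0}$. For $j\geq j_0$, the minimal polynomial of $\zeta$ over $k_1$ is a binomial of degree $\ell^{j-j_0}$. Hence powers $\zeta^a$ with exponents distinct modulo $\ell^{j-j_0}$ are linearly independent over $k_1$. For large $j$, this applies to the support of every $p_g$. The claim follows.

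Now let $Q$ be finitely generated and residually torsion-free nilpotent. We use the series argument of [EL]; see also [FGS]. Let $Q^{(i)}$ be the isolator of the $i$-th term of the lower central series. Order $Q$ lexicographically, so that all $Q^{(i)}$ are convex.

Let $S_i\subseteq k((Q))$ consist of the series whose support meets each coset of $Q^{(i)}$ in a finite set. This is a crossed-product Malcev–Neumann ring of $Q/Q^{(i)}$ with coefficients in $kQ^{(i)}$. We have $S_i\subseteq S_{i+1}$, and augmentation of coefficients gives a homomorphism $S_i\to k((Q/Q^{(i)}))$.

A nonzero element of $S_i$ has just one term in its least $Q^{(j)}$-coset when $j$ is large. It is then invertible in $S_j$. Thus $\bigcup S_i$ is a division ring, and it contains $k(Q)$.

Choose $i$ such that $M^{-1}$ has entries in $S_i$. The image of $M$ is invertible over $k((Q/Q^{(i)}))$, hence over $k(Q/Q^{(i)})$. Apply the admissible case to $Q/Q^{(i)}$. ∎

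**Approximability in cases (a) and (b).** Let $X\subseteq D$ be finite.

In (a), fix $\theta\in G$ of infinite order in the abelianization, independently of $X$. Choose a finitely generated subgroup $Q\ni\theta$ with $X\subseteq k(Q)$. Put $j=1$ and $g_1=1$, and let $\lambda$ be the identity map of $k(Q)$.

In (b), fix an admissible normal subgroup $Q$ of finite index, with transversal $g_1,\dots,g_j$. Fix $\theta\in Q$ of infinite order in $Q/[Q,Q]$. Let $\lambda:D\to M_j(k(Q))$ be the left regular representation.

In both cases, $\lambda(\theta)=\operatorname{diag}(g_i^{-1}\theta g_i)$. Every element of $k(Q)$ is an entry of the inverse of a matrix over $kQ$. Taking block sums, we find a single matrix $M$ over $kQ$ such that all entries of the matrices in $\lambda(X)$ occur in $M^{-1}$.

Take $\sigma$ from Lemma 8. Choose a homomorphism $\nu:Q\to\mathbb Z$ that is nonzero on every $g_i^{-1}\theta g_i$. Over $F=\bar k(T)$, put $\rho(y)=T^{\nu(y)}\sigma(y)$. Setting $T=1$ shows that $\rho(M)$ is invertible.

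We now use the twisting map $\iota(y)=\rho(y)y$, as in [KS]. It extends to a homomorphism
$$\iota:k(Q)\to M_n(F(Q)).$$
In (a), it extends termwise to series, and the inverse image of $M_n(F(Q))$ is a division ring containing $kQ$. In (b), the poly-$\mathbb Z$ group $Q$ has the unique product property. For $0\ne f\in kQ$, all nonzero coefficients of $\iota(f)$ are invertible matrices. So $\iota(f)$ is injective on $(FQ)^n$, hence invertible over the Ore division ring $F(Q)$.

Let $\mathcal O$ be as in (Q3). Put
$$R=(\iota\lambda)^{-1}\bigl(M_{jn}(\mathcal O)\bigr),$$
and let $\phi:R\to M_{jn}(F)$ be $\iota\lambda$ followed by reduction. A matrix over $\mathcal O$ with invertible reduction is invertible over $\mathcal O$. Hence $\phi$ is local. The same fact, applied to $\iota(M)$, gives $X\subseteq R$. Finally, the eigenvalues of $\phi(\theta)$ have the form $cT^d$ with $c\in\bar k^\times$ and $d\ne0$. Thus $D$ is approximable.

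**Approximability in case (c).** Let $A$ be the Weyl or enveloping algebra, and let $\theta$ be one of its standard generators. Write the given finite set as $\{f^{-1}a_i\}$, with $f,a_i\in A$.

Let $B\subseteq k$ be a finitely generated ring containing the structure constants, the Poincaré–Birkhoff–Witt coefficients of $f$ and the $a_i$, and the inverse of one nonzero coefficient of $f$. Maximal ideals of $B$ have finite residue fields. So $B$ lies in a valuation ring of $k$ whose residue field $\kappa$ has positive characteristic.

Extend the valuation to $A$ by taking the minimum over coefficients. This extension is multiplicative, because the reduced algebra $A_\kappa$ is a domain. It therefore extends to $D$. Its valuation ring $R$ contains $\theta$ and the given set, and its residue division ring is $\operatorname{Frac}A_\kappa$.

Weyl algebras and enveloping algebras of finite-dimensional Lie algebras in positive characteristic are finite modules over their centers. The regular representation of $\operatorname{Frac}A_\kappa$ over its center therefore gives a local homomorphism from $R$ to a matrix ring. The eigenvalue condition holds because $\theta$ is transcendental over $\kappa$ in this division ring.

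Theorem A now follows from Theorem 7. ∎

**Proof of the Corollary.** By Theorem A, it suffices to find a nontrivial unitary element in $G$. Pass to a finitely generated nonabelian $*$-invariant subgroup. The automorphism $g\mapsto(g^*)^{-1}$ acts with square 1 on its rational Malcev Lie algebra. It cannot act as $-1$, because that algebra is nonabelian. So it fixes a nontrivial element of the Malcev completion. Some positive power of this element lies in $G$ and is unitary. ∎

## 7. Uncountable centers

The next lemma is a version for derivations of the Bell–Rogalski criterion (see [BR]), whose method goes back to Makar-Limanov. We include a proof.

**Lemma 9.** *Let $E\subseteq D$ be division rings. Suppose that the powers of $\partial\in D$ are left linearly independent over $E$, and that $\delta=[\partial,\cdot\,]$ preserves $E$. Put $C=\ker(\delta|_E)$. If $1\notin\delta E$ and $b\in E\setminus(C+\delta E)$, then $\partial^{-1}$ and $\partial^{-1}b$ generate a free algebra over the prime field.*

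*Proof.* Put $b_1=1$ and $b_2=b$. For a word $w=i_1\cdots i_r$ in the letters $1,2$, let $I_w$ be the class of $\partial^{-1}b_{i_1}\cdots\partial^{-1}b_{i_r}$ in the left $E[\partial]$-module $D/E[\partial]\partial$. Then
$$I_\varnothing\ne0,\qquad\partial I_\varnothing=0,\qquad\partial I_{iw}=b_iI_w.$$
It suffices to prove that the $I_w$ are left independent over $E$.

Order words by length, then lexicographically. Suppose that $w=iw'$ is least such that $I_w=\sum_{v<w}c_vI_v$ with $c_v\in E$. Applying $\partial$ gives
$$b_iI_{w'}=\sum_{v<w}\delta(c_v)I_v+\sum_{jv<w}c_{jv}b_jI_v.$$
The $I_v$ with $v<w$ are independent. Comparing coefficients of words of length $|w|$ shows that $c_v\in C$ for those words. Comparing coefficients of $I_{w'}$ then gives
$$b_i\in\delta E+\sum_{j<i}Cb_j,$$
contrary to the hypotheses. ∎

### Proof of Theorem B

We treat three problems together: symmetric pairs in a noncentral subnormal subgroup $N$ of $D^\times$, pairs in a noncentral subnormal subgroup $N$ of $U(D)$, and pairs in $N\le D^\times$ with no involution. For the last problem, ignore all conditions involving $*$.

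In positive characteristic we take $N=D^\times$ or $N=U(D)$. The latter is noncentral, as shown in the proof of Theorem 7.

Choose a countable $*$-invariant division subring $E$ such that:

* $E$ satisfies no polynomial identity;
* $E$ contains infinitely many symmetric central elements;
* $E$ contains an element of $N$ that is noncentral in $E$.

A nonzero polynomial over a division ring has only finitely many central roots, and $D$ has uncountably many symmetric central elements. We can therefore choose symmetric central elements $s$ and then $t$ such that $E[s,t]$ is a polynomial ring. Using central indeterminates in this way follows [Ch, BR].

Below, $\Delta$ will be $E(t)$ or $E(s)(t)$, with the $t$-adic norm. Put $H=N\cap N^*\cap\Delta^\times$ in the symmetric problem, and $H=N\cap\Delta^\times$ otherwise. Lemma 3 gives
$$L(H)\supseteq\mathfrak l,\tag{2}$$
where $\mathfrak l=[\mathcal K,\mathcal K]$ in the unitary problem and $\mathfrak l=[\Delta,\Delta]$ otherwise.

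**Claim.** *If $E(s)$ contains symmetric elements $X,Y$ generating a free algebra over the prime field, then $H$ contains the required pair.*

Take $\Delta=E(s)(t)$. In the unitary problem, put
$$A=[[X,Y],[X^2,Y]],\qquad B=[[X,Y],[X,Y^2]].$$
Otherwise put $A=[X,XY]$ and $B=[YX,X]$, so that $B=A^*$ when there is an involution. In each case $A,B\in\mathfrak l$ are linearly independent and homogeneous of the same degree. Hence they generate a free algebra.

By (2), for large $m$ there are $g_1,g_2\in H$ with
$$g_1=1+t^mA+O(t^{m+1}),\qquad g_2=1+t^mB+O(t^{m+1}).$$
By Magnus's theorem, a nontrivial group word $w$ has an expansion $w(1+\xi,1+\eta)=1+w_j(\xi,\eta)+\cdots$ over the prime field, with a nonzero lowest term $w_j$ of degree $j\ge1$. The coefficient of $t^{mj}$ in $w(g_1,g_2)$ is $w_j(A,B)\ne0$. So $g_1,g_2$ is a free pair.

In the symmetric problem we may take $g_2=g_1^*$. Then, as in [FG], $g_1g_1^*$ and $g_1^*g_1$ form a free symmetric pair. This proves the claim.

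By Amitsur's theorem [A], a ring satisfying the $*$-identity $[(x-x^*)^2,y]=0$ satisfies a polynomial identity. So there is a skew element $e\in E$ such that $a=e^2$ is noncentral in $E$. If there is no involution, let $a$ be any noncentral element of $E$. Put
$$\delta=[a,\cdot\,],\qquad C=C_E(a),\qquad W=\delta E.$$
Both $C$ and $W$ are $*$-invariant $C$-bimodules, since $(\delta z)^*=-\delta(z^*)$. We distinguish three cases.

**Case 1: $1\notin W$ and $E\ne C+W$.** Choose $b\in E\setminus(C+W)$, symmetric or skew. Lemma 9 applies to $\partial=a-s$. The elements
$$X=\partial^{-2},\qquad Y=(\partial^{-1}b\partial^{-1})^2\tag{3}$$
are symmetric. They are words with different first letters in the free generators of Lemma 9, so they generate a free algebra. Apply the claim.

**Case 2: $1\in W$.** Write $[a,d]=1$. Replacing $d$ by $(d-d^*)/2$, we may assume that $d$ is skew.

In characteristic zero, $[a,f(d)]=f'(d)$ shows that $d$ is transcendental over $\mathbb Q$. The skew element $\partial=(ad+da)/2$ induces the derivation $f(d)\mapsto df'(d)$ on $\mathbb Q(d)$. The associated differential polynomial ring is simple, so the powers of $\partial$ are independent over $\mathbb Q(d)$.

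Put $b=(1-d^2)^{-1}$. The functions $1/d$ and $(b-c)/d$, for $c\in\mathbb Q$, each have a simple pole, so none is a derivative. Thus Lemma 9 applies over $\mathbb Q(d)$. The elements (3) are again symmetric, and the claim applies.

In characteristic $p>2$, the division ring generated by $a,d$ is $*$-invariant, and $a^p,d^p$ are central in it. So it is finite-dimensional over its center. Taking the reduced trace of $[a,d]=1$ shows that its degree is divisible by $p$. Its center is nonabsolute, by Wedderburn's theorem on finite division rings. Proposition 6 gives both a free symmetric pair and a free unitary pair. This is the only place where positive characteristic requires $N$ to be the whole group.

**Case 3: $1\notin W$ and $E=C+W$.** Since $W$ is a $C$-bimodule, $E=C\oplus W$. It follows that $\delta$ is bijective on $W\ne0$. Let $P:E\to C$ be the projection.

Take $\Delta=E(t)$, acting on $V=E((t))$ by left multiplication. Extend additive maps of $E$ to $V$ coefficientwise; they have norm at most 1. We regard $V$ as a right space over $C((t))$, or over $C_E(e)((t))$ in the unitary problem.

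The Lie ring $\mathfrak l$ generates $\Delta$, which is dense in the division ring $E((t))$. A closed $\mathfrak l$-invariant subspace of $V$ is therefore a left ideal. By (2) and Lemma 4, $H$ is generic.

We need one observation on localization. Let $\Sigma\subseteq\Delta[s]$ be the monoid generated by $\Delta^\times$ and some polynomials $s-c$, with $c\in\Delta$. If $f=q(s-c)+r$ with $r\in\Delta^\times$, then
$$(s-c)r^{-1}f\in\Delta[s](s-c).$$
This verifies the left Ore condition for the generators of $\Sigma$, and hence for $\Sigma$. Consequently, a representation of $\Delta[s]$ that inverts these polynomials extends to the subring $\Sigma^{-1}\Delta[s]$ of $D$.

We invert $s\pm e$ in the unitary problem, and $s-a$ otherwise. Let $G$ be the unitary group, respectively the unit group, of the resulting ring. Then $N\cap G$ is subnormal in $G$ and contains $H$. By Proposition 2, it remains to construct representations $\varrho_m$ and an element $x\in G$ whose constant sequence is biproximal. In the symmetric problem, $x$ must be symmetric.

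*The symmetric problem.* Let $\varrho_m(s)$ be right multiplication by $a+t^m$. Then $\varrho_m(s-a)=t^m-\delta$. This is invertible on $C((t))$, and it is invertible on $W((t))$ by a geometric series. For $g=(s-a)^{-1}$,
$$t^m\varrho_m(g)\to P,\qquad\varrho_m(g^{-1})\to-\delta.\tag{4}$$

For $j=1,2$, define $B_j(y,z)=P(y\,\delta^j(z^*))$ on $E$. Since $P\delta=0$ and $P$ commutes with $*$, we have $B_j(y,z)^*=B_j(z,y)$. Taking $0\ne z\in W$ and $y=\delta^j(z^*)^{-1}$ gives
$$B_j(y,z)+B_j(z,y)=2\ne0.$$
Hence there is $z_j$ with $B_j(z_j,z_j)\ne0$. For all but finitely many symmetric central $\mu\in E$, the element $z=z_1+\mu z_2$ satisfies both $B_1(z,z)\ne0$ and $B_2(z,z)\ne0$.

Fix such a $z$, and put $b=1+tz$. Evaluating operators at $1\in V$ gives
$$(Pb\,\delta\,b^*P)(1)=t^2B_1(z,z)\ne0,$$
$$(Pb^{-1}\delta^2(b^*)^{-1}P)(1)=t^2B_2(z,z)+O(t^3)\ne0.$$
The element $x=gbg^{-1}b^*g$ is symmetric. By (4), $x$ and $x^{-1}$ contract to
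$$-Pb\,\delta\,b^*P\quad\text{and}\quad\delta(b^*)^{-1}Pb^{-1}\delta.$$
Indeed, the two evaluations show that these operators have rank one and nonzero square. Thus $x$ is biproximal.

*The other two problems.* We first find $g\in G$ such that
$$t^m\varrho_m(g)\to R,\qquad t^{jm}\varrho_m(g^{-1})\to Q,\tag{5}$$
where $R$ has rank one, $Q\ne0$ and $j\in\{0,1\}$. Without an involution, (4) provides such a $g$.

In the unitary problem, let $\varrho_m(s)$ be right multiplication by $e+t^m$. Put $\alpha_\pm(v)=ve\pm ev$. Then
$$\varrho_m(s\pm e)=t^m+\alpha_\pm,\qquad\alpha_+\alpha_-=\alpha_-\alpha_+=-\delta.$$
In particular, both $\alpha_\pm$ are bijective on $W$. Write $C=C^+\oplus C^-$ for the $\pm1$ eigenspaces of conjugation by $e$, so that $C^+=C_E(e)$. On $C^\pm$, the map $\alpha_\mp$ is zero and $\alpha_\pm$ is right multiplication by $2e$. Thus both $\varrho_m(s\pm e)$ are invertible.

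The element $g=(s+e)(s-e)^{-1}$ is unitary and satisfies (5). The image of $R$ is the line $C^+((t))$. We take $j=1$ if $C^-\ne0$, and $j=0$ otherwise.

Given (5), genericity provides $h\in H$ such that $R_1=RhQ$ and $R_2=Rh^{-1}Q$ are nonzero. It then provides $h_1\in H$ with
$$R_1h_1R_1\ne0,\qquad R_2h_1^{-1}R_2\ne0.$$
The element $x=ghg^{-1}h_1$ and its inverse contract to $R_1h_1$ and $h_1^{-1}R_2$. So $x$ is biproximal. This completes the proof of Theorem B. ∎

## References

[A] S. A. Amitsur, *Identities in rings with involutions*, Israel J. Math. 7 (1969).

[Ba] W. E. Baxter, *Lie simplicity of a special class of associative rings*, I: Proc. Amer. Math. Soc. 7 (1956); II: Trans. Amer. Math. Soc. 87 (1958).

[BR] J. P. Bell, D. Rogalski, *Free subalgebras of division algebras over uncountable fields*, arXiv:1112.0041.

[CD] R. Camps, W. Dicks, *On semilocal rings*, Israel J. Math. 81 (1993).

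[Ch] K. Chiba, *Free subgroups and free subsemigroups of division rings*, J. Algebra 184 (1996).

[CH] L. V. Chua, B. X. Hai, *On locally generalized radical linear groups over rings*, arXiv:2608.15136.

[EL] A. Eizenbud, A. I. Lichtman, *On embedding of group rings of residually torsion free nilpotent groups into skew fields*, Trans. Amer. Math. Soc. 299 (1987).

[FG] V. O. Ferreira, J. Z. Gonçalves, *Free symmetric and unitary pairs in division rings infinite-dimensional over their centers*, Israel J. Math. 210 (2015), 297–321.

[FGM] V. O. Ferreira, J. Z. Gonçalves, A. Mandel, *Free symmetric and unitary pairs in division rings with involution*, Internat. J. Algebra Comput. 15 (2005), 15–36.

[FGS] V. O. Ferreira, J. Z. Gonçalves, J. Sánchez, *Free symmetric and unitary pairs in the field of fractions of torsion-free nilpotent group algebras*, arXiv:1805.08757.

[G1] J. Z. Gonçalves, *Free groups in subnormal subgroups and the residual nilpotence of the group of units of group rings*, Canad. Math. Bull. 27 (1984).

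[G2] J. Z. Gonçalves, *Free pairs of symmetric and unitary units in normal subgroups of a division ring*, J. Algebra Appl. 16 (2017).

[GM] J. Z. Gonçalves, A. Mandel, *Are there free groups in division rings?*, Israel J. Math. 53 (1986).

[GP] J. Z. Gonçalves, D. S. Passman, *Free pairs of symmetric elements in normal subgroups of division rings*, J. Algebra 550 (2020), 154–185.

[GS] J. Z. Gonçalves, M. Shirvani, *Free symmetric and unitary pairs in central simple algebras with involution*, Contemp. Math. 420 (2006).

[HKB] B. X. Hai, H. V. Khanh, M. H. Bien, *Generalized power central group identities in almost subnormal subgroups of $GL_n(D)$*, arXiv:1801.06001.

[He] I. N. Herstein, *Topics in Ring Theory*, University of Chicago Press, 1969.

[Hu] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970).

[J] A. Jaikin-Zapirain, *The universality of Hughes-free division rings*, Selecta Math. 27 (2021).

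[KS] D. Kielak, B. Sun, *Agrarian and $\ell^2$-Betti numbers of locally indicable groups, with a twist*, Math. Ann. (2024).

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, American Mathematical Society, 1998.

[O] P. R. de Oliveira, *On the existence of free symmetric pairs in normal subgroups of division rings with involution*, doctoral thesis, University of São Paulo, 2020.

[P] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

[T] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).
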